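\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hgt}{ht}
\newcommand{\af}{\mathbf{a}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}

\title[Monomial parabolic Kazhdan-Lusztig polynomials]{Monomial parabolic Kazhdan-Lusztig polynomials arising from smooth points of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_J$ be any standard parabolic subgroup of a simply-laced Weyl group. For two cosets in the normalizer of $W_J$, we prove that triviality of the parabolic Kazhdan-Lusztig polynomial $\hat P^{-1}$ forces its companion $\hat P^q$ to be zero or an explicit power of $q$.

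For symmetric groups, with blocks of arbitrary sizes, we determine exactly which alternative occurs. This extends a formula of Gurevich, which treats equal blocks under a pattern avoidance hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Deodhar \cite{Deo} attached two polynomials, $\hat P^{-1}_{x,w}$ and $\hat P^q_{x,w}$, to a pair of cosets of a standard parabolic subgroup $W_J$ in a Weyl group $W$. The first measures the singularity of a Schubert variety in a partial flag variety. The second is an alternating sum of ordinary Kazhdan-Lusztig polynomials, whose terms can be complicated even when that Schubert variety is smooth.

For $W=S_{mk}$ and $W_J=S_m\times\cdots\times S_m$, the cosets in the normalizer of $W_J$ are indexed by $S_k$. Building on work of Lapid-M\'{\i}nguez \cite{LM}, Gurevich \cite{Gur} proved that $\hat P^q$ equals $q^{\binom m2(\ell(\omega)-\ell(\sigma))}$ for the cosets of $\sigma\le\omega$, provided that $P_{\sigma_0,\omega}=1$ for some $213$-avoiding $\sigma_0\le\sigma$. The case $k=2$ goes back to Brenti \cite{Bre}. Lapid \cite{Lap} conjectured that $P_{\sigma,\omega}=1$ should suffice. He also asked about other parabolic subgroups and other Coxeter groups, noting that the polynomials may then vanish.

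In this note we treat all standard parabolic subgroups of all finite Weyl groups of types $A$, $D$ and $E$. Theorem \ref{thm-ade} states that, for cosets in the normalizer,
\[
\hat P^{-1}_{x,w}=1\quad\Longrightarrow\quad \hat P^q_{x,w}\in\{0,q^d\}\;,
\]
with $d$ given explicitly in terms of Lusztig's $\af$-function.

For $W_J=S_{m_1}\times\cdots\times S_{m_k}$ we also decide between the two values (Theorem \ref{thm-a}). The polynomial is non-zero precisely when the underlying permutations $\sigma,\omega\in S_k$ satisfy $\sigma\le\omega$ on the blocks of each size separately. Its degree is then $D(\omega)-D(\sigma)$, where
\begin{equation}\label{eq-D}
D(\sigma)=\frac12\sum_{i<j,\ \sigma(i)>\sigma(j)}\big(m_im_j-\min(m_i,m_j)\big)\;.
\end{equation}
The same order governs homomorphisms between scalar generalized Verma modules for $\mathfrak{gl}_n$, by a theorem of Matumoto \cite{Matu}. For equal blocks we recover the formula of \cite{Gur}, under the hypothesis proposed in \cite{Lap} (Corollary \ref{cor-small}).

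The proof in \cite{Gur} multiplies dual canonical basis elements, an operation that is tied to type $A$. We work in the Hecke algebra instead, and move the lower coset to the top of the Bruhat order by steps that are allowed to change $J$. Each step permutes, up to sign, a part of the parabolic Kazhdan-Lusztig basis. Rather than follow a single basis element, we follow simple linear combinations that stay in the span of the permuted part at every step.

The existence of the steps is a property of smooth points (Proposition \ref{prop-ascent}), for which we include a full proof. For symmetric groups, a conjecture to this effect is recorded in \cite[Section 6.3]{Pyl}, where smooth pairs are studied for general positive bases. A related smoothness criterion appears in \cite[Theorem 10.6]{GK}. The effect of a step on bases comes from results of Mathas, Lusztig and Geck, and the transporting elements are those of Brink-Howlett \cite{BH}.

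We leave open the non-simply-laced case, as well as a closed criterion for vanishing in types $D$ and $E$.

\section{Weyl group tools}

\subsection{Cosets and their polynomials}

Let $W$ be the Weyl group of a finite simply-laced root system $\Phi$, with simple roots $\Delta$, simple reflections $S$, longest element $w_0$ and height function $\hgt$. Roots have square length $2$, so that $(\alpha,\beta)\ge-1$ for any two positive roots.

For $J\subseteq S$, we have the subgroup $W_J$ with longest element $w_J$, the roots $\Delta_J\subseteq\Phi_J$, and the set $W^J$ of shortest representatives of $W/W_J$. We factor $y=y^Jy_J$ with $y^J\in W^J$ and $y_J\in W_J$. By \cite{Deo}, for $x,w\in W^J$,
\[
\hat P^q_{x,w}=\sum_{z\in W_J}(-1)^{\ell(z)}P_{xz,w}\;,\qquad \hat P^{-1}_{x,w}=P_{xw_J,ww_J}=P_{x,ww_J}\;.
\]
The coefficients of $\hat P^q_{x,w}$ are non-negative \cite{KT}.

For $I,J\subseteq S$, put $N(I,J)=\{x\in W: x\Delta_J=\Delta_I\}\subseteq W^J$. The set $N(J,J)$ represents the cosets in the normalizer of $W_J$.

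\subsection{Smooth pairs}

A pair $x\le u$ is \textit{smooth} if $P_{x,u}=1$. By Peterson's theorem \cite{CK}, this means that the Schubert variety $X_u$ is smooth at $x$. In that case $(z,u)$ is smooth for all $z\in[x,u]$. For every $x\le u$ we have Deodhar's inequality
\begin{equation}\label{eq-deo}
\#\{\gamma\in\Phi^+: xs_\gamma\le u\}\ge\ell(u)\;,
\end{equation}
with equality for smooth pairs \cite{Car}. In type $A$, equality implies smoothness \cite{LS}.

By a parabolic subgroup $K$ we mean any conjugate of a standard one, with positive roots $\Phi_K^+=\Phi_K\cap\Phi^+$. Each coset in $W/K$ has a unique element $z_0$ with $z_0\Phi_K^+\subseteq\Phi^+$. We identify $K$ with the coset by $g\mapsto z_0g$. This gives the coset a length function $\ell_K$ and an order $\le_K$, and $y\le_Ky'$ implies $y\le y'$.

The next lemma is an instance of the method of patterns \cite{BB}.

\begin{lemma}\label{lem-pattern}
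Let $(z,u)$ be smooth and let $K$ be parabolic. Then $\{y\in zK: z\le_Ky,\ y\le u\}$ has a greatest element $g$ for $\le_K$, and $(z,g)$ is a smooth pair for $K$.
\end{lemma}

\begin{proof}
Consider the subtorus that is the connected kernel of the roots $z\Phi_K$. The component through $z$ of its fixed locus in the flag variety is a flag variety for $K$. It meets $X_u$ in the union of its own Schubert varieties indexed by $\{y\in zK:y\le u\}$. Fixed loci of tori in smooth varieties are smooth. Hence only one irreducible component of this union contains $z$, and it is smooth there.
\end{proof}

Positive roots whose inner products form a Dynkin diagram $A_1\times A_1$, $A_2$, $A_3$ or $D_4$ are the simple roots of a parabolic subgroup, since none of these systems lies properly in a simply-laced system of the same rank. We call $\beta\in\Phi^+$ \textit{tangent} at $z$ if $z<zs_\beta\le u$.

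\begin{corollary}\label{cor-local}
Let $(z,u)$ be smooth.
\begin{enumerate}
\item Let $\alpha\ne\eta$ be tangent at $z$. Then at least one of $zs_\alpha s_\eta$, $zs_\eta s_\alpha$ is $\le u$. If $(\alpha,\eta)\ge0$, both are.
\item Let three roots tangent at $z$ form a diagram $A_3$, with reflections $s_1,s_2,s_3$ in this order. If $zs_1s_2,\,zs_2s_3\le u$, then $zs_1s_2s_3\le u$, or else both $zs_2s_1,\,zs_3s_2\le u$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma \ref{lem-pattern} in rank two. Here, when $(\alpha,\eta)\ge0$, the only common upper bound of $zs_\alpha$ and $zs_\eta$ is the top of the coset. For (2), an element of $S_4$ above $2314$ and $1342$ ends in $1$ or in $12$. So it lies above $2341=s_1s_2s_3$ or above $3412=s_2s_1s_3s_2$.
\end{proof}

\begin{proposition}\label{prop-ascent}
Let $(x,u)$ be smooth, with $x\ne w_0$. Then there is $s\in S$ with $xs>x$, such that $us<u$ or $xs\not\le u$.
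\end{proposition}

\begin{proof}
Assume that $xs\le u<us$ for every $s\in S$ with $xs>x$. Define an \textit{edge} to be a pair $(y,\beta)$ with
\[
\beta>0,\qquad x\beta>0,\qquad x\le y<ys_\beta\le u\;,
\]
and its \textit{size} to be $\hgt(y\beta)$. Edges exist by the assumption. Choose one of maximal size, then with $\hgt\beta$ minimal, then with $\ell(y)$ minimal. Note that whenever $\beta$ is a sum of two positive roots, $x$ keeps at least one of them positive.

\textit{Step 1: if $\eta>0$ and $x\le z=ys_\eta<y$, then $(\eta,\beta)=-1$.}

Clearly $\eta\ne\beta$. If $(\eta,\beta)=0$, then $(z,\beta)$ is an edge of the same size, against the minimality of $\ell(y)$. Let $(\eta,\beta)=1$, so that $\hgt(z\beta)>\hgt(y\beta)$. If $\eta-\beta>0$, then $ys_\beta$ makes both $\beta$ and $\eta-\beta$ negative. It is thus the top of its coset of type $A_2$, and $(z,\beta)$ is a larger edge. If $\zeta=\beta-\eta>0$, then
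\[
z<zs_\zeta<zs_\zeta s_\eta=ys_\beta,\qquad z\zeta=y\beta,\qquad zs_\zeta\eta=z\beta\;.
\]
At least one of $(z,\zeta)$ and $(zs_\zeta,\eta)$ is an edge, and either contradicts our choice.

\textit{Step 2: a chain from $x$ to $y$.}

Ordering positive roots $\eta$ by the value on $\eta/\hgt\eta$ of a small generic perturbation of $(\cdot,\beta)$ gives a reflection order, in which the roots with $(\eta,\beta)<0$ come first. By Dyer's theorem \cite{Dye}, for any reflection order there is a chain
\[
x=y_0<y_1<\cdots<y_p=y,\qquad y_i=y_{i-1}s_{\eta_i}\;,
\]
whose positive roots $\eta_i$ increase. Applying Step 1 to $\eta_p$, we get $(\eta_i,\beta)=-1$ for all $i$. Consequently $y_i\beta>0$ and $y_{i-1}s_\beta<y_is_\beta$. So $\beta$ is tangent at every $y_i$.

\textit{Step 3: a simple root below $\beta$.}

Let $R=\{\zeta>0:y\zeta<0\}$. If $\beta=\beta'+\beta''$ is a sum of positive roots, then one summand lies in $R$. Otherwise $ys_\beta$ is the top of its coset of type $A_2$ and, taking $x\beta'>0$, the edge $(ys_{\beta''},\beta')$ contradicts the minimality of $\hgt\beta$.

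Write $\beta=\alpha+\zeta_1+\cdots+\zeta_r$ with $\alpha\in\Phi^+$, $\zeta_j\in R$ and $r\ge0$, first minimizing $\hgt\alpha$ and then $r$. As $R$ is closed under addition of roots, $(\zeta_i,\zeta_j)\ge0$. Expanding $(\beta,\beta)=2$ gives
\[
\sum_j\big(1+(\alpha,\zeta_j)\big)+\sum_{i<j}(\zeta_i,\zeta_j)=0\;.
\]
Hence the $\zeta_j$ are mutually orthogonal and $(\alpha,\zeta_j)=-1$.

Suppose that $\alpha=\alpha'+\alpha''$ is a sum of positive roots. Each $\zeta_j$ has product $-1$ with one summand and $0$ with the other. Adding each $\zeta_j$ to the former writes $\beta$ as a sum of two positive roots. One of them is in $R$, contrary to the minimality of $\hgt\alpha$. So $\alpha$ is simple, and we put $s=s_\alpha$.

\textit{Step 4: the case $r\ge1$.}

Since $\beta-\zeta_j$ is a positive root, $(\eta_i,\zeta_j)\le0$. Thus $\hgt(y_i\zeta_j)$ weakly increases with $i$, and $y_i\zeta_j<0$ for all $i$. It follows that $\hgt(y_i\alpha)>\hgt(y_i\beta)>0$. In particular, $x<xs\le u$. We show by induction that $y_is\le u$ for all $i$, which makes $(y,\alpha)$ an edge of larger size.

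Put $z=y_{i-1}$ and $\eta=\eta_i$. Then $\eta\neq\alpha$, as $y_i\alpha>0$. Suppose that $zs\le u$, while $zs_\eta s\not\le u$. Corollary \ref{cor-local}(1) gives $(\eta,\alpha)=-1$ and $zss_\eta\le u$. Then $\eta$ is orthogonal to all $\zeta_j$. The roots $\alpha,\eta,\zeta_1,\ldots,\zeta_r$ form a star with center $\alpha$, so $r\le2$. The only positive roots of this subsystem that $z$ makes negative are the $\zeta_j$.

If $r=1$, number the simple roots as $\zeta_1,\alpha,\eta$. In $S_4$ we have $z=2134$, $zss_\eta=2341$ and $zs_\eta s_\beta=4123$. The greatest element of Lemma \ref{lem-pattern} is therefore at least $4231$. This exceeds $zs_\eta s=2413$, a contradiction.

If $r=2$, Corollary \ref{cor-local}(2) for $\alpha,\eta,\beta$ gives $zss_\eta s_\beta\le u$. In the group of type $D_4$, we have $z=c:=s_{\zeta_1}s_{\zeta_2}$ and $s_\beta=csc$. The word $c\,s\,s_\eta\,c\,s\,c$ for $zss_\eta s_\beta$ is reduced, being a factor of the reduced word $(s_\eta cs)(s_\eta cs)(cs_\eta s)$ for the longest element. It has the subword $cs_\eta s$. So $zs_\eta s\le u$, again a contradiction.

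\textit{Step 5: the case $\beta=\alpha$.}

Now $x<xs\le u<us$. By \eqref{eq-deo}, there is $\gamma>0$ with $xs_\gamma\le us$ and $xs_\gamma\not\le u$. Then $\gamma\ne\alpha$ and $x\gamma>0$, while the lifting property gives $xs_\gamma\alpha<0$ and $xs_\gamma s\le u$. Hence $(\alpha,\gamma)=1$, and $\delta=\gamma-\alpha$ is a positive root with $(\alpha,\delta)=-1$. The conditions
\begin{equation}\label{eq-arrow}
z\delta>0,\qquad zss_\delta\le u,\qquad zs_\delta s\not\le u
\end{equation}
hold at $z=x$. The last one holds because Lemma \ref{lem-pattern} would otherwise give $xs_\gamma\le u$. We show that they pass from $z=y_{i-1}$ to $z'=zs_\eta$, where $\eta=\eta_i$. Then $(ys,\delta)$ is an edge of size $\hgt(y\alpha+y\delta)$, which is the final contradiction.

Since $zs_\eta s\le u$, we have $\eta\ne\delta$. Also $(\eta,\delta)\ne-1$, as $\alpha+\delta+\eta\ne0$. If $(\eta,\delta)=0$, Corollary \ref{cor-local}(2) for $\eta,\alpha,\delta$ gives $z'ss_\delta\le u$. Moreover, $z'\delta=z\delta$ and $z's_\delta s>zs_\delta s$.

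If $(\eta,\delta)=1$, we work in a subsystem $A_3$ with $\alpha=e_1-e_2$, $\delta=e_2-e_b$ and $\eta=e_2-e_c$, where $\{b,c\}=\{3,4\}$. As an element of $S_4$, $z$ begins with $12$. Let $g$ be given by Lemma \ref{lem-pattern}. Since $g$ is above $zs_\delta$ and $zs_\eta s$, but not above $zs_\delta s$, we have $z(c)\le g(1)<z(b)$. So $z(c)=g(1)=3$ and $z(b)=4$. Next, $g\ge zss_\delta$ forces $g(2)=4$ and $g^{-1}(1)\ge b$. Now $z'\delta>0$, the permutation $z'ss_\delta$ begins with $34$ and has $1$ in position $b$, and $z's_\delta s$ begins with $4$. This gives \eqref{eq-arrow} at $z'$.
\end{proof}

\subsection{Reductions}

Fix $I\subseteq S$. A \textit{smooth triple} $(J,x,u)$ consists of $x\in N(I,J)$ and an element $u$ that is longest in $W_IuW_J$, such that $(x,u)$ is smooth.

Suppose that $xw_J\ne w_0$, and let $s$ be supplied by Proposition \ref{prop-ascent} for $(xw_J,u)$. Then $s\notin J$. Set
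\[
M=J\cup\{s\},\qquad \tau=w_Jw_M,\qquad J'=w_MJw_M,\qquad x'=x\tau\;.
\]
We have $\tau\Delta_{J'}=\Delta_J$, so $x'\in N(I,J')$. Also $xw_J=w_Ix$, and $w_I$ preserves both the signs of roots outside $\Phi_I$ and the set $[e,u]$. Therefore $x\in W^M$, and exactly one of the following holds.
\begin{enumerate}
\item[(a)] $us<u$. We then put $u'=u$.
\item[(b)] $xs\not\le u$. We then put $u'=u\tau$.
\end{enumerate}
The passage to $(J',x',u')$ is a \textit{step} of type (a) or (b). Since $x\in W^M$, the set $\{y\ge x\}$ is a union of cosets $yW_M$. In type (a), so is $[x,u]$.

For equal blocks, the identity in the next lemma is noted in \cite[Remark 1.2]{Lap}.

\begin{lemma}\label{lem-step}
The triple $(J',x',u')$ is smooth. In type (b), every $y\in[x,u]$ has $y_M\in W_J$, and $y\mapsto y\tau$ is a bijection $[x,u]\to[x',u']$. It raises lengths by $\ell(\tau)$ and satisfies $P_{y\tau,z\tau}=P_{y,z}$.
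\end{lemma}

\begin{proof}
Type (a) is immediate. In type (b), $y\in[x,u]$ implies $xy_M\le y\le u$, so $y_M\in W_J$. The coset $W_J\tau$ consists of the elements of $W_M$ above $\tau$. Hence lengths add, $u'=u^Mw_M$ is longest in $W_Iu'W_{J'}$, and $[x,u]\tau\subseteq[x',u']$.

Conversely, let $y\in[x',u']$. Then $y^M\in[x,u]$. The subword property gives $x\tau=y_1z_1$ with $y_1\le y^M$ and $z_1\le y_M$. Here $y_1\in xW_M\cap[e,u]=xW_J$. So $z_1$, and with it $y_M$, lies in $W_J\tau$. Thus $y\in[x,u]\tau$.

Let $\theta_i$ be the prefix of length $i$ of a reduced word for $\tau$. It is shortest in $W_J\theta_i$, so the same subword argument gives $x\theta_i\not\le u\theta_{i-1}$. Hence $y\theta_i\not\le z\theta_{i-1}$ for all $y,z\in[x,u]$, and the Kazhdan-Lusztig recursion reduces to $P_{y\theta_i,z\theta_i}=P_{y\theta_{i-1},z\theta_{i-1}}$. In particular, $P_{x',u'}=1$.
\end{proof}

As $x'w_{J'}=xw_M>xw_J$, repeated steps lead from $(J_0,x_0,u_0)=(J,x,u)$ to a triple $(J_p,x_p,u_p)$ with $x_pw_{J_p}=w_0$. We call such a sequence a \textit{reduction}, and write $M_l,\tau_l$ for the data of its $l$-th step.

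Let $L$ be a parabolic subgroup of rank $|I|+1$ containing $W_I$, with longest element $w_L$. Put $a(L)=\af(w_Iw_L)$, where $\af$ is Lusztig's function for the Coxeter group $L$. Let $\LL(x,u)$ be the set of such $L$ with $Lx\subseteq[x,u]$, and define
\[
a(x,u)=\sum_{L\in\LL(x,u)}a(L)\;.
\]

\begin{lemma}\label{lem-walls}
For any reduction, $a(x,u)$ is the sum of $\af(\tau_l)$ over the steps of type (a).
\end{lemma}

\begin{proof}
The set $\LL(x_p,u_p)$ is empty, because $[x_p,w_0]=W_Ix_p$. Consider one step, and let $L_0=xW_Mx^{-1}$. Then $a(L_0)=\af(\tau)$ and $L_0\notin\LL(x',u')$, while $L_0\in\LL(x,u)$ exactly in type (a).

For $L\ne L_0$ we have $\Phi_L\cap\Phi_{L_0}=\Phi_I$, so $x^{-1}$ and $x'^{-1}$ give the same signs to the roots in $\Phi_L$. Thus $x$ is the least element of $Lx$ if and only if $x'$ is the least element of $Lx'$. It follows that $L\in\LL(x,u)$ if and only if $L\in\LL(x',u')$, by $[x,u]\tau=[x,u]$ in type (a) and by Lemma \ref{lem-step} in type (b).
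\end{proof}

\section{Hecke algebras}

\subsection{Bases and cells}

Let $q=v^{-2}$. Let $\HH$ be the Hecke algebra of $W$ over $\mathbb Z[v,v^{-1}]$, with standard basis $\{H_y\}$ and $(H_s+v)(H_s-v^{-1})=0$. Its Kazhdan-Lusztig basis is
\[
C_y=\sum_zv^{\ell(y)-\ell(z)}P_{z,y}H_z\;.
\]
The element $A_J=\sum_{z\in W_J}(-v)^{\ell(z)}H_z$ satisfies $H_sA_J=-vA_J$ for $s\in J$. We have $C_yA_J=0$ for $y\notin W^J$. For $y\in W^J$, the elements
\[
B^J_y=C_yA_J=\sum_{z\in W^J}n_{z,y}H_zA_J,\qquad n_{z,y}=v^{\ell(y)-\ell(z)}\hat P^q_{z,y}\;,
\]
form a basis of $\HH A_J$. They are fixed by the bar involution $hA_J\mapsto\bar hA_J$.

For $M\subseteq S$, let $\II^M_r$ be the span of those $C_z$, $z\in W_M$, with $\af(z)\ge r$. We need the following known facts.

\begin{enumerate}
\item[(H1)] \cite{Lus} The space $\II_r^M$ is a two-sided ideal in the Hecke algebra $\HH_M$ of $W_M$. If $z\le_{\mathrm L}z'$ in the left preorder, then $\af(z)\ge\af(z')$, with equality only within a left cell. The same holds on the right. Also $\af(z^{-1})=\af(z)$, $\af(w_J)=\ell(w_J)$, and multiplication by $w_M$ permutes the left cells of $W_M$.
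\item[(H2)] \cite{Gec} The left ideal $\HH\II_r^M$ is spanned by the $C_y$ with $\af(y_M)\ge r$. For such $y$, the difference $C_y-H_{y^M}C_{y_M}$ is a $v\mathbb Z[v]$-combination of elements $H_dC_z$ with $d\in W^M$ and $C_z\in\II^M_r$.
\item[(H3)] \cite{Math,Lus2} There is a permutation $z\mapsto z^*$ of $W_M$, preserving $\af$, such that
\[
C_zH_{w_M}\equiv\pm v^{\af(w_Mz)-\af(z)}C_{z^*}\pmod{\II^M_{\af(z)+1}}\;.
\]
\end{enumerate}

For any $J\subseteq M$, put $\tau=w_Jw_M$, $J'=w_MJw_M$, $a=\af(\tau)$, and
\[
\Gamma_J^M=\{y\in W^J:\af(y_M)=a\}\;.
\]
Every $z\in W_M\cap W^J$ is a suffix of $w_Mw_J=\tau^{-1}$, so $w_Mw_J\le_{\mathrm L}z$. By (H1) and (H2), we obtain $\II^M_{a+1}A_J=0$, and the $B_y^J$ with $y\in\Gamma_J^M$ form a basis of $\HH\II_a^MA_J$. For these $y$, the factor $y_M$ is in the left cell of $w_Mw_J$.

The following lemma is a parabolic form of the relative version of (H3), for which see \cite{Bon,GY}.

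\begin{lemma}\label{lem-cell}
There is a bijection $y\mapsto y'$ from $\Gamma^M_J$ to $\Gamma^M_{J'}$, such that
\[
B^J_y=\pm v^aB^{J'}_{y'}H_{\tau^{-1}},\qquad\text{and}\qquad n_{x,y}=\pm v^an_{x\tau,y'}\quad\text{for all }x\in W^M\;.
\]
If $W$ is a symmetric group and $J'=J$, then $y'=y$.
\end{lemma}

\begin{proof}
We have $A_{J'}H_{\tau^{-1}}=H_{\tau^{-1}}A_J$. So $\Theta(f)=v^afH_{\tau^{-1}}$ is an isomorphism of left modules $\HH\II_a^MA_{J'}\to\HH\II_a^MA_J$.

Let $z\in W_M\cap\Gamma^M_{J'}$. Then $\af(w_Mz)=\af(w_{J'})=\ell(w_J)$. Since $H_{w_M}=H_{\tau^{-1}}H_{w_J}$, (H3) gives
\[
\Theta(B_z^{J'})=v^a(-v)^{-\ell(w_J)}C_zH_{w_M}A_J=\pm B^J_{z^*}\;.
\]
These $B_z^{J'}$ generate the source, so $\Theta$ commutes with the bar involutions. For $d\in W^M$ and the appropriate sign, $\Theta(B^{J'}_{dz})\mp B^J_{dz^*}$ is thus bar-invariant. By (H2), its coefficients in the basis $\{H_yA_J\}_{y\in W^J}$ lie in $v\mathbb Z[v]$. Hence it is zero, which proves the first identity.

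For $h\in\HH_M$, the coefficient of $H_e$ in $hH_{\tau^{-1}}$ is the coefficient of $H_\tau$ in $h$. So the second identity is the $H_x$-coefficient of the first.

By (H1) and (H3), $z$ and $z^*$ share a right cell. When $J'=J$, they also share a left cell. In type $A$ this forces $z^*=z$.
\end{proof}

\subsection{Adapted elements}

We now set $v=1$ and work in $\mathbb QW$, keeping the symbols $A_J$ and $\II_r^M$. Write $b_y$ for the image of $B^J_y$. For $f\in\mathbb QW$, let $f(z)$ be the coefficient of $z$, and let $f|_Z$ be the part of $f$ supported on $Z\subseteq W$. We say that $y$ \textit{occurs} in $f\in\mathbb QWA_J$ if $b_y$ has a non-zero coefficient in the expansion of $f$.

Let $U^M_J=\mathbb QW\II_a^MA_J$. It is a non-zero left ideal, with basis $\{b_y\}_{y\in\Gamma_J^M}$. It is preserved by $f\mapsto f|_Z$ whenever $Z$ is a union of cosets $yW_M$.

Fix a reduction of a smooth triple $(J,x,u)$. For $f\in\mathbb QWA_J$, put
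\[
f_0=f|_{\ge x},\qquad f_l=(f_{l-1}\tau_l)|_{\ge x_l}\in\mathbb QWA_{J_l}\;.
\]
We call $f$ \textit{adapted} if $f_{l-1}\in U^{M_l}_{J_{l-1}}$ for each step $l$ of type (a), and $f_{l-1}$ is supported on $[x_{l-1},u_{l-1}]$ for each step $l$ of type (b).

\begin{proposition}\label{prop-unique}
At most one $y\in W^J$ with $n_{x,y}\ne0$ occurs in any of the adapted elements. Such an element $y$ satisfies $n_{x,y}=v^{a(x,u)}$.
\end{proposition}

\begin{proof}
We use induction on the number of steps. If there are none, $x$ is the greatest element of $W^J$, and the claim is clear.

Let $f=\sum c_yb_y$ be adapted. The truncations $b_y|_{\ge x}$ vanish for $y\not\ge x$, and are unitriangular for $y\ge x$.

If the first step has type (a), every $y\ge x$ occurring in $f$ therefore lies in $\Gamma_J^M$. Lemma \ref{lem-cell} gives $b_y\tau=\pm b_{y'}$ and $n_{x,y}=\pm v^{\af(\tau)}n_{x',y'}$.

If it has type (b), every $y\ge x$ occurring in $f$ lies in $[x,u]$. Put $y'=y\tau$. Lemma \ref{lem-step} and $W_J\tau=\tau W_{J'}$ give $(b_y|_{\ge x})\tau=b_{y'}|_{\ge x'}$ and $n_{x,y}=n_{x',y'}$.

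In both cases $y\mapsto y'$ is injective and independent of $f$, and
\[
f_1=\sum_{y\ge x,\ c_y\neq0}\pm c_y\,b_{y'}|_{\ge x'}
\]
is adapted for the rest of the reduction. If $y$ occurs in $f$ and $n_{x,y}\ne0$, then $n_{x',y'}\ne0$, so $y'\ge x'$ and $y'$ occurs in $f_1$. The induction hypothesis and Lemma \ref{lem-walls} give uniqueness and $n_{x,y}=\pm v^{a(x,u)}$. Non-negativity fixes the sign.
\end{proof}

\begin{proposition}\label{prop-exists}
The element $u^J$ occurs in an adapted element.
\end{proposition}

\begin{proof}
We first observe that, for all $J\subseteq M$,
\begin{equation}\label{eq-U}
U_J^S\subseteq U_J^M,\qquad U_J^S\,\tau=U_{J'}^S\;.
\end{equation}
Indeed, the left ideal $\HH\II_a^M$ is spanned by Kazhdan-Lusztig basis elements and contains $C_{w_0w_J}$. So it contains $C_y$ for all $y$ in the left cell of $w_0w_J$, which gives the inclusion. The equality holds because $\II_r^SA_J\tau=\II_r^SA_{J'}$ for all $r$, and $U_J^S$ is the last non-zero space among the $\II^S_rA_J$.

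Since $U_J^S$ is a non-zero left ideal, it contains an element $\kappa$ with $\kappa(u^J)\ne0$. Take $f=\kappa|_{[x,u]}$. Using Lemma \ref{lem-step} at the steps of type (b), we get
\[
f_l=(\kappa\tau_1\cdots\tau_l)|_{[x_l,u_l]}\;.
\]
Here $\kappa\tau_1\cdots\tau_l\in U^S_{J_l}$ by \eqref{eq-U}. Before a step of type (a), the interval is a union of cosets of the corresponding $W_M$. So the inclusion in \eqref{eq-U} shows that $f$ is adapted. Finally, $u^J$ is the greatest element of $[e,u]\cap W^J$, so the coefficient of $b_{u^J}$ in $f$ is $\kappa(u^J)$.
\end{proof}

\section{Monomial formulas}

\subsection{Simply-laced groups}

\begin{theorem}\label{thm-ade}
Let $W$ be a finite simply-laced Weyl group, let $I,J\subseteq S$, and let $x\le w$ be elements of $N(I,J)$. If $\hat P^{-1}_{x,w}=1$, then either $\hat P^q_{x,w}=0$, or
\[
\hat P^q_{x,w}=q^{\frac12\left(\ell(w)-\ell(x)-a(x,ww_J)\right)}\;.
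\]
\end{theorem}

\begin{proof}
We have $W_IwW_J=wW_J$, so $(J,x,ww_J)$ is a smooth triple. By Propositions \ref{prop-unique} and \ref{prop-exists}, $n_{x,w}$ is $0$ or $v^{a(x,ww_J)}$.
\end{proof}

\begin{remark}
Proposition \ref{prop-ascent} fails in type $B_2$, with generators $s,t$, for $x=s$ and $u=sts$. We do not know whether $\hat P^{-1}_{x,w}=1$ forces $\hat P^q_{x,w}$ to be zero or a monomial on the normalizer in non-simply-laced types.
\end{remark}

\subsection{Symmetric groups}

Let $W=S_n$ and $W_J=S_{m_1}\times\cdots\times S_{m_k}$. For $\sigma\in S_k$, let $\tilde\sigma\in W^J$ map each block increasingly onto an interval, the intervals being ordered as the values $\sigma(i)$. Every element of every $N(I,J)$ has this form.

Put $E_t=\{i:m_i=t\}$ and $E_{\ge t}=\{i:m_i\ge t\}$. The elements $\tilde\sigma,\tilde\omega$ belong to the same $N(I,J)$ exactly when $\sigma(E_t)=\omega(E_t)$ for all $t$. We then call $\sigma,\omega$ \textit{compatible}. If, in addition, $\sigma|_{E_t}\le\omega|_{E_t}$ in the Bruhat order for all $t$, we write $\sigma\preceq\omega$.

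When $\sigma(E)=\omega(E)$, the relation $\sigma|_E\le\omega|_E$ means that $r^E_\sigma\ge r^E_\omega$, where
\[
r^E_\sigma(i,j)=\#\{c\in E: c\le i,\ \sigma(c)\le j\}\;.
\]
These rank functions are additive in $E$.

\begin{theorem}\label{thm-a}
Let $\sigma,\omega\in S_k$ be compatible, with $\tilde\sigma\le\tilde\omega$ and $\hat P^{-1}_{\tilde\sigma,\tilde\omega}=1$. Then, with $D$ as in \eqref{eq-D},
\[
\hat P^q_{\tilde\sigma,\tilde\omega}=\begin{cases}q^{D(\omega)-D(\sigma)}&\text{if }\sigma\preceq\omega,\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Put $x=\tilde\sigma$, $w=\tilde\omega$, $u=ww_J$, and fix a reduction. In each step, $\tau$ interchanges two adjacent blocks. Its Robinson-Schensted shape has two rows, whose lengths are the sizes of these blocks. So $\af(\tau)$ is the smaller of the two sizes.

\textit{Non-vanishing.} Let $\rho$ interchange two blocks of equal size, with $x\rho>x$. We claim that, for $y$ occurring in an adapted element $f$,
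\begin{equation}\label{eq-mono}
b_y(x\rho)\ne0\quad\Longrightarrow\quad b_y(x)\ne0\;.
\end{equation}
We use induction on the number of steps. The premise gives $y\ge x\rho>x$, so there is a first step. With $y'$ as in the proof of Proposition \ref{prop-unique}, we have $b_y(z)=\pm b_{y'}(z\tau)$ for $z=x,x\rho$.

If $\rho=\tau$, the step has type (a), since in type (b) we would have $x\tau\le y\le u$. Lemma \ref{lem-cell} gives $y'=y$, so $b_y(x)=\pm b_y(x\rho)$. If $\rho\ne\tau$, then $\rho'=\tau^{-1}\rho\tau$ interchanges two equal blocks for $J'$, with $x'\rho'>x'$ and $b_{y'}(x'\rho')\ne0$. So $y'\ge x'$ occurs in $f_1$, and the induction hypothesis gives $b_{y'}(x')\ne0$. This proves \eqref{eq-mono}.

If $\sigma\preceq\omega$ and $\sigma\neq\omega$, a transposition within some $E_t$ takes $\sigma$ to a permutation $\sigma_1$ with $\sigma\prec\sigma_1\preceq\omega$. The pair $(\sigma_1,\omega)$ again satisfies the hypotheses. Descending induction on $\sigma$, with Proposition \ref{prop-exists} and \eqref{eq-mono}, shows that $b_w(x)\ne0$.

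\textit{A second adapted element.} The $t$-th \textit{layer} consists of the $t$-th positions of the blocks in $E_{\ge t}$. Let $K$ be the parabolic subgroup that preserves every layer. (For equal blocks, this group appears in \cite{LM,Lap}.) Then $K\cap W_J=\{e\}$ and $w\in xK$. An element of $xK$ is a tuple of patterns, one for each layer, and $\le_K$ compares the patterns componentwise. The patterns of $x$ are the $\sigma|_{E_{\ge t}}$, and similarly for $w$. Hence
\begin{equation}\label{eq-length}
\ell(x)-\ell_K(x)=2D(\sigma),\qquad \ell(w)-\ell_K(w)=2D(\omega)\;.
\end{equation}

Let $g\in xK$ be given by Lemma \ref{lem-pattern} for $(x,u)$, and set
\[
\Omega=\{y\in xK:y\le_Kg\},\qquad \Pi=\sum_{y\in\Omega}yA_J\;.
\]
We claim that $\Pi$ is adapted, and that
\begin{equation}\label{eq-aK}
a(x,u)=\ell_K(g)-\ell_K(x)\;.
\end{equation}

Consider one step, and mark the new objects with primes. The group $Q=K\cap W_M$ is generated by $a=\af(\tau)$ transpositions. They are simple reflections of $K$, one in each of the first $a$ layers. Let $c$ be their product. Right multiplication by $\tau$ maps $xK$ to $x'K'$, and acts on tuples as right multiplication by $c$.

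In type (a), the set $xK\cap[e,u]$ is $Q$-stable. As a set of tuples, it therefore coincides with $x'K'\cap[e,u']$. Its maximal element $g$ is longest in $gQ$, so $g\ge_Kxc$, and $g'=g$ as tuples. It follows that $\Omega Q=\Omega$ and $\Omega\tau=\Omega'$, and that $\ell_K(g)-\ell_K(x)$ drops by $a$. The group $Q$ is conjugate in $W_M$ to a standard parabolic subgroup whose longest element has length $a$. By (H1), $\sum_{z\in Q}z\in\II^M_a$. Thus $\Pi$, and also $\Pi|_{\ge x}$, lies in $U^M_J$.

In type (b), Lemma \ref{lem-step} shows that each $y\in xK\cap[x,u]$ is shortest in $yQ$. Multiplication by $c$ preserves and reflects the order $\le_K$ among such elements. So the bijection of that lemma gives $g'=g\tau$, and $\ell_K(g)-\ell_K(x)$ is unchanged. We have $\Omega'=\Omega Q\tau$. The elements of $\Omega Q\cap[x,u]$ lie in $\Omega$, being shortest in their $Q$-cosets. Thus $\Omega'$ and $\Omega\tau$ have the same elements above $x'$.

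In both types, $(\Pi\tau)|_{\ge x'}=\Pi'|_{\ge x'}$, and $\Pi$ is supported on $[e,u]$. So $\Pi$ is adapted. At the end of the reduction $g_p=x_p$, and Lemma \ref{lem-walls} gives \eqref{eq-aK}.

\textit{Conclusion.} Suppose that $\hat P^q_{x,w}\ne0$. Since $\Pi(x)=1$, some $y$ with $n_{x,y}\ne0$ occurs in $\Pi$. By Propositions \ref{prop-unique} and \ref{prop-exists}, this $y$ is $w$. As $\Pi$ is supported on $[e,u]$, we get $\Pi(w)\ne0$, that is, $w\le_Kg$. Together with $g\le ww_J$, this forces $g=w$. The formula for the degree now follows from Theorem \ref{thm-ade}, \eqref{eq-length} and \eqref{eq-aK}.

It remains to deduce $\sigma\preceq\omega$. We know that $x\le_Kw$. Fix $t$, and let $y\in xK$ agree with $w$ on layer $t+1$ and with $x$ elsewhere. Then $y\le_Kw$, so $y\le u$. Let $z\in xK$ agree with $w$ on the $t$-th positions of the blocks in $E_{\ge t+1}$, and with $x$ elsewhere.

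Exchanging the $t$-th and $(t+1)$-th positions in all blocks of size greater than $t$, in both source and target, turns $y$ into $z$. So $z\in W_IyW_J$ and $z\le u$. Additivity of rank functions gives $x\le_Kz$. Therefore $z\le_Kg=w$. On layer $t$ this reads
\[
r_\omega^{E_{\ge t+1}}+r_\sigma^{E_t}\ \ge\ r_\omega^{E_{\ge t+1}}+r_\omega^{E_t}\;,
\]
which says that $\sigma|_{E_t}\le\omega|_{E_t}$.
\end{proof}

\begin{remark}
Vanishing does occur. Take block sizes $(2,1,1,1,1,2)$, $\sigma=154326$ and $\omega=632541$. Then $u=87436521$, and $X_u$ is the variety of flags with $\dim(V_4\cap\mathbb C^4)\ge2$. It is smooth where equality holds, in particular at $\tilde\sigma=12654378$. On the blocks of size $1$, the two patterns are $4321\not\le2143$. So $\hat P^{-1}_{\tilde\sigma,\tilde\omega}=1$, while $\hat P^q_{\tilde\sigma,\tilde\omega}=0$.
\end{remark}

We end with a version whose hypotheses involve only the group $S_k$.

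\begin{corollary}\label{cor-small}
For arbitrary block sizes, if $\sigma\preceq\omega$ and $P_{\sigma,\omega}=1$, then
\[
\hat P^q_{\tilde\sigma,\tilde\omega}=q^{D(\omega)-D(\sigma)}\;.
\]
In particular, when all blocks have size $m$, the condition $P_{\sigma,\omega}=1$ implies $\hat P^q_{\tilde\sigma,\tilde\omega}=q^{\binom m2(\ell(\omega)-\ell(\sigma))}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-a}, it suffices to show that $(\tilde\sigma w_J,\tilde\omega w_J)$ is smooth. Let $T$ be the set of pairs $i<j$ with $\sigma<\sigma\cdot(i\,j)\le\omega$.

Let $E$ be a union of classes $E_t$, and apply Lemma \ref{lem-pattern} to $(\sigma,\omega)$ and the stabilizer of $E$ in $S_k$. As $\sigma\preceq\omega$, the greatest element is $\omega$ itself. So $(\sigma|_E,\omega|_E)$ is smooth, and its tangent roots are the pairs of $T$ contained in $E$. Their number is $\ell(\omega|_E)-\ell(\sigma|_E)$. Using this for all unions of one or two classes, we obtain
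\[
\sum_{(i,j)\in T}m_im_j=\ell(\tilde\omega)-\ell(\tilde\sigma)\;.
\]

At the corners of blocks, the rank functions of $\tilde\sigma w_J$ and $\tilde\omega w_J$ differ by $\sum_tt\,(r_\sigma^{E_t}-r_\omega^{E_t})$. All the terms are non-negative, so this difference is positive exactly where the rank functions of $\sigma$ and $\omega$ differ. A transposition that is tangent at $\tilde\sigma w_J$ and joins blocks $i<j$ lowers the rank function at all the corners in $[i,j)\times[\sigma(i),\sigma(j))$. Hence $(i,j)\in T$.

There are thus at most $\ell(\tilde\omega)-\ell(\tilde\sigma)$ tangent roots. Equality holds in \eqref{eq-deo}, and the pair is smooth.
\end{proof}

\end{document}
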